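\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\plim}{\stackrel{\pr}{\rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Local limits of spatial inhomogeneous random graphs\\ via independent cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
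Place $n$ weighted vertices uniformly in a cube of volume $n$, and join pairs independently, with probabilities determined by their distance and their weights. A theorem of van der Hofstad, van der Hoorn and Maitra identifies the local limit of such graphs as the corresponding graph on a Poisson point process.

We give a short proof of this theorem. We couple the whole graph to a disjoint union of independent Poisson graphs, so that all but $o(n)$ vertices keep their neighbours. This takes only first-moment bounds on single vertices and pairs, and a deterministic inequality then handles neighbourhoods of every radius.

The original hypotheses do not control long edges in the finite graphs, and without such control the statement is false. We prove it under a tightness condition that is also necessary. The polynomial decay assumption on the limit is relaxed to finiteness of its degrees.
\end{abstract}

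\section{Introduction and main results}\label{sec:intro}

Many network models combine a geometry, which produces clustering, with vertex weights, which produce inhomogeneous degrees. Examples are hyperbolic random graphs \cite{HRG}, geometric inhomogeneous random graphs \cite{GIRG} and continuum scale-free percolation \cite{CSFP}. Van der Hofstad, van der Hoorn and Maitra \cite{HHM} treat these models together as \emph{spatial inhomogeneous random graphs} (SIRGs). Their main result, \cite[Theorems 1.9 and 1.11]{HHM}, is that finite SIRGs converge locally, both weakly and in probability, to an infinite SIRG.

The proof in \cite{HHM} examines the graph around one or two random roots, and uses path counting to confine graph neighbourhoods to Euclidean balls. In this paper we instead change the graph at a vanishing fraction of its vertices, so that it falls apart into independent pieces. For these pieces the theorem is a law of large numbers. Beyond elementary probability, we use only the one-point Mecke formula.

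\paragraph{Organization of the paper.}
This section gives the definitions and the theorem. Section~\ref{sec:discussion} explains why a condition on long edges is needed, treats the standard examples, and compares the argument with earlier ones. Section~\ref{sec:proofs} contains the proofs. References to \cite{HHM} are to its arXiv version.

\subsection{Rooted graphs and local convergence}

Local convergence goes back to \cite{BS,AS}. For a vertex $v$ of a graph $G$, let $B^G_v(K)$ be the subgraph induced by the vertices at graph distance at most $K$ from $v$, rooted at $v$. We write $|B^G_v(K)|$ for its number of vertices. For a set $\A$ of finite rooted graphs, taken up to root-preserving isomorphism, put
\[
Z_{K,\A}(G):=\#\{v\in V(G)\colon B^G_v(K)\in\A\}.
\]

\begin{definition}[Local convergence]
Let $G_n$ be a random graph on $[n]=\{1,\dots,n\}$, and let $(G,o)$ be a random locally finite rooted graph. Then $G_n$ converges to $(G,o)$ \emph{locally in probability} if
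\[
Z_{K,\A}(G_n)/n\plim \pr\big(B^G_o(K)\in\A\big)
\]
for every $K\in\mathbb{N}$ and every one-element set $\A$. It converges \emph{locally weakly} if the expectations of the left-hand sides converge to the right-hand sides.
\end{definition}

\subsection{The model and its assumptions}

A \emph{connection function} is a measurable map $\kappa\colon\R_+\times\R\times\R\to[0,1]$ with $\kappa(t,x,y)=\kappa(t,y,x)$. Given locations $Y_i\in\R^d$ and weights $W_i\in\R$, the associated SIRG contains each edge $\{i,j\}$ independently with probability $\kappa(\|Y_i-Y_j\|,W_i,W_j)$. We call $\|Y_i-Y_j\|$ the \emph{length} of this edge.

Let $I:=[-\frac12,\frac12]^d$ and $I_n:=n^{1/d}I$. The finite SIRG $\G_n$ has vertex set $[n]$, i.i.d.\ uniform locations in $I_n$, weights $(W^{(n)}_i)_{i\in[n]}$ independent of the locations, and connection function $\kappa_n$. The weights may depend on each other in any way.

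The infinite SIRG $\G_\infty$ has a root $0$ at the origin, and a further vertex at each point of a unit-rate Poisson process on $\R^d$. Its weights are i.i.d.\ copies of a real random variable $W$ with distribution function $F$, and its connection function is $\kappa$. Let $D$ be the degree of its root.

\begin{assumption}[Weights]\label{ass:weights}
At every continuity point $x$ of $F$,
\[
F_n(x):=\frac1n\sum_{i=1}^n\ind{W^{(n)}_i\le x}\plim F(x).
\]
\end{assumption}

\begin{assumption}[Connection functions]\label{ass:kernel}\hfill
\begin{enumerate}
\item If $x_n\to x$ and $y_n\to y$, then $\kappa_n(t,x_n,y_n)\to\kappa(t,x,y)$ for almost every $t$. The exceptional set may depend on the sequences.
\item $D<\infty$ almost surely.
\end{enumerate}
\end{assumption}

In place of (2), it is assumed in \cite{HHM} that, for some $\alpha>d$ and $t_0>0$, and an independent copy $W'$ of $W$,
\begin{equation}\label{eq:decay}
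\e[\kappa(t,W,W')]\le t^{-\alpha}\qquad\text{for all }t>t_0.
\end{equation}
This implies (2), since it makes $\e[D]=\int_{\R^d}\e[\kappa(\|z\|,W,W')]\,dz$ finite.

\begin{remark}[Scaling]
In \cite[Assumption 1.8]{HHM}, condition (1) is printed with $\kappa_n(n^{1/d}t,x_n,y_n)$. The locations have already been rescaled to $I_n$, so the factor $n^{1/d}$ must be dropped. Otherwise $\kappa_n=\ind{t<n^{1/d}}$ would be allowed, and this gives dense graphs. The form stated above is the one used in the proofs of \cite{HHM}.
\end{remark}

\subsection{Main results}

Let $D_n$ be the degree of a uniformly chosen vertex of $\G_n$, and let $\delta_n(R)$ be the probability that this vertex lies on an edge longer than $R$. We say that \emph{edge lengths are tight} if
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\delta_n(R)=0.
\end{equation}

\begin{theorem}[Local convergence of SIRGs]\label{thm:main}
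Under Assumptions \ref{ass:weights} and \ref{ass:kernel}, the graph $\G_\infty$ is almost surely locally finite, and the following are equivalent:
\begin{itemize}
\item[(a)] edge lengths are tight;
\item[(b)] $\G_n$ converges locally in probability to $(\G_\infty,0)$;
\item[(c)] $\G_n$ converges locally weakly to $(\G_\infty,0)$;
\item[(d)] $D_n$ converges in distribution to $D$.
\end{itemize}
\end{theorem}

Statements (c) and (b) are the conclusions of \cite[Theorems 1.9 and 1.11]{HHM}. Condition (a) is not listed among the hypotheses there, and Section~\ref{ssec:long} shows that it does not follow from them. Since (a) is necessary, Theorem~\ref{thm:main} proves those conclusions in every case in which they hold. In particular, it suffices to impose \eqref{eq:decay} on the finite graphs as well:

\begin{corollary}[Uniform polynomial decay]\label{cor:decay}
Suppose that Assumptions \ref{ass:weights} and \ref{ass:kernel}(1) hold, that \eqref{eq:decay} holds with $\alpha>d$, and that for all large $n$ and all $t>t_0$,
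\[
\overline\kappa_n(t):=\frac1{n^2}\sum_{i\ne j}\e\big[\kappa_n(t,W^{(n)}_i,W^{(n)}_j)\big]\le t^{-\alpha}.
\]
Then $\G_n$ converges to $(\G_\infty,0)$ locally weakly and locally in probability.
\end{corollary}

\section{Examples and discussion}\label{sec:discussion}

Nothing in this section is used in the proof of Theorem~\ref{thm:main}.

\subsection{The role of long edges}\label{ssec:long}

Take $\kappa_n\equiv1/n$ and $\kappa\equiv0$, with constant weights. All hypotheses of \cite[Theorem 1.9]{HHM} hold, with or without the factor $n^{1/d}$. However, $\G_n$ is an Erd\H{o}s--R\'enyi graph with asymptotically Poisson$(1)$ degrees, whereas $\G_\infty$ has no edges.

Tightness enters the argument of \cite{HHM} through its Lemma 3.3, whose case $j=1$ implies \eqref{eq:tight}. There, a bound for $\kappa$ is transferred to $\kappa_n$ by Fatou's lemma. The required direction of that lemma needs an integrable majorant, such as the one in Corollary~\ref{cor:decay}. For non-spatial graphs, the condition on the number of edges in the definition of a graphical kernel \cite{BJR} plays a similar role.

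\subsection{Examples}

Suppose that $\kappa_n=\kappa$ and that the weights are i.i.d.\ copies of $W$. Then $\overline\kappa_n(t)\le\e[\kappa(t,W,W')]$, so the last hypothesis of Corollary~\ref{cor:decay} follows from \eqref{eq:decay}. This is the situation for continuum scale-free percolation and for weight-dependent random connection models. For the other two models named in the introduction we use the next criterion, in which $s_{ij}\le\|Y_i-Y_j\|$ denotes distance on the torus obtained from $I_n$.

\begin{proposition}[Tightness under a product bound]\label{prop:product}
Let the weights be positive and satisfy Assumption~\ref{ass:weights}, and suppose that $\overline W_n:=\frac1n\sum_iW^{(n)}_i\plim\e[W]<\infty$. If, for some $C>0$ and $\gamma>1$, the conditional probability of each edge $\{i,j\}$ is at most $(CW^{(n)}_iW^{(n)}_j/s_{ij}^d)^\gamma$, then edge lengths are tight.
\end{proposition}

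\paragraph{Geometric inhomogeneous random graphs.}
After division of all weights by $\overline W_n^{1/2}$, the connection function is $1\wedge(xy/t^d)^\gamma$ with $\gamma>1$, or $\ind{t^d<xy}$. The proposition thus applies whenever the original weights satisfy $\overline W_n\plim\e[W]\in(0,\infty)$, for instance when they are i.i.d.\ with finite mean.

\paragraph{Hyperbolic random graphs.}
Let the disc have radius $L=2\log(n/\nu)$. A point with polar coordinates $(r_i,\theta_i)$ gets location $n\theta_i/(2\pi)$ and weight $W^{(n)}_i=e^{(L-r_i)/2}$. The weights are i.i.d.\ with $\pr(W^{(n)}_i>x)\le x^{-2\alpha_H}$, where $\alpha_H>\frac12$ is the radial parameter, so $\overline W_n\plim\e[W]$. By the hyperbolic law of cosines, the hyperbolic distance $h_{ij}$ satisfies
\[
e^{h_{ij}-L}\ge\tfrac12\sin^2(\pi s_{ij}/n)\,e^{r_i+r_j-L}\ge\Big(\frac{s_{ij}}{\nu W^{(n)}_iW^{(n)}_j}\Big)^2 .
\]
At temperature $T_H\in(0,1)$ the edge probability is at most $e^{-(h_{ij}-L)/(2T_H)}$, and the threshold model obeys the same bound. The proposition applies with $d=1$, $C=\nu$ and $\gamma=1/T_H$.

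\subsection{Relation to earlier proofs}

The only earlier argument we know for general SIRGs is that of \cite{HHM}. It has three stages. The first proves convergence of the subgraph in a Euclidean ball, by computing the joint law of its locations and weights and counting isomorphisms. The second counts paths on a doubly exponential sequence of scales, a technique later adapted to Kleinberg's model in \cite{AIS}. The third shows asymptotic independence of the subgraphs around two roots. Our proof contains none of these stages. It compares $\kappa_n$ with $\kappa$ on a single pair of vertices, and it uses a single cutoff $R$ that is unrelated to the radius $K$.

A short proof is known for one special model, the age-dependent random connection model. It is due to Gracar, Grauer, L\"uchtrath and M\"orters \cite{GGLM}, following \cite{PY,JM}. That model has a Poisson vertex set, i.i.d.\ marks and a fixed connection function, and the variance is again handled with two roots. Our proof of local finiteness and our computation of the mean in Lemma~\ref{lem:cells} follow theirs.

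The other tools also have precedents. Komj\'athy and Lodewijks \cite{KL} couple geometric inhomogeneous random graphs to infinite Poisson versions. Cutting a graph into small pieces is the idea behind hyperfiniteness \cite{Schramm}, and coupling by quantiles is classical. It is known that local limits survive changes at $o(n)$ vertices; see \cite[Lemma 5.2]{Kurauskas} for a version with uniformly integrable degrees. Lemma~\ref{lem:stable} is a form of this principle that needs no moments. What we add is the reduction of the general model to independent cells, and the resulting necessary and sufficient condition.

\section{Proofs}\label{sec:proofs}

Section~\ref{ssec:strategy} states three lemmas, which are proved in Sections \ref{ssec:cells}--\ref{ssec:stable}. Section~\ref{ssec:main} deduces Theorem~\ref{thm:main}, and Section~\ref{ssec:criteria} proves the two tightness criteria.

\subsection{Notation and proof strategy}\label{ssec:strategy}

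Put $m:=\lceil n^{1/(2d)}\rceil$ and $\ell:=n^{1/d}/m$; both tend to infinity. Divide $I_n$ into $m^d$ cubes of side $\ell$, called \emph{cells}. Form the SIRG on a unit-rate Poisson process in $I_n$, with i.i.d.\ weights of law $F$ and connection function $\kappa$, and delete all edges between different cells. We denote the result by $\HH_n$. It is a disjoint union of $m^d$ i.i.d.\ graphs.

\begin{lemma}[Law of large numbers for the cells]\label{lem:cells}
Under Assumption \ref{ass:kernel}(2), $\G_\infty$ is almost surely locally finite, and for all $K$ and $\A$,
\[
Z_{K,\A}(\HH_n)/n\to\pr\big(B^{\G_\infty}_0(K)\in\A\big)\qquad\text{in }L^2.
\]
\end{lemma}

For finite graphs $G$ and $H$, call $v\in V(G)\cup V(H)$ a \emph{defect} unless it belongs to both graphs and has the same set of neighbours in both. Let $S(G,H)$ be the set of defects.

\begin{lemma}[Coupling with few defects]\label{lem:coupling}
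Under Assumptions \ref{ass:weights} and \ref{ass:kernel} and condition \eqref{eq:tight}, one can relabel the vertices of $\G_n$ and couple it with $\HH_n$ so that $\e|S(\G_n,\HH_n)|=o(n)$.
\end{lemma}

\begin{lemma}[Few defects change few neighbourhoods]\label{lem:stable}
For all finite graphs $G,H$, all $K$ and $\A$, and all $M\ge1$,
\[
|Z_{K,\A}(G)-Z_{K,\A}(H)|\le M\,|S(G,H)|+\#\{v\in V(H)\colon|B^H_v(2K)|>M\}.
\]
\end{lemma}

The last term involves only $H$. For this reason we never have to estimate the size or the spatial extent of a neighbourhood in $\G_n$.

\subsection{Proof of Lemma \ref{lem:cells}}\label{ssec:cells}

For a Borel set $Q\subset\R^d$, let $\G_\infty[Q]$ be the subgraph of $\G_\infty$ induced by the vertices located in $Q$, and let $\G'[Q]$ be the same graph without the root. The Mecke formula \cite[Theorem 4.1]{LP}, followed by a translation, gives
\begin{equation}\label{eq:mecke}
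\e\sum_{v\in V(\G'[Q])}f(\G'[Q],v)=\int_Q\e\big[f(\G_\infty[Q-y],0)\big]\,dy
\end{equation}
for every measurable function $f\ge0$ of a rooted graph with edge lengths.

Take $Q=\R^d$, and let $f$ be the indicator that the root has infinite degree. The right-hand side vanishes, so $\G'[\R^d]$ is almost surely locally finite. Restoring the root adds $D<\infty$ edges, so $\G_\infty$ is almost surely locally finite too.

Next, let $X$ be uniform on $I$ and independent of $\G_\infty$. Applying \eqref{eq:mecke} to each cell gives
\[
\e[Z_{K,\A}(\HH_n)]/n=\pr\Big(B^{\G_\infty[\ell(I-X)]}_0(K)\in\A\Big).
\]
Almost surely the origin is interior to $I-X$, so $\ell(I-X)$ eventually contains the finitely many vertices of $B^{\G_\infty}_0(K)$. From then on, the neighbourhood in the display equals $B^{\G_\infty}_0(K)$. By bounded convergence, the mean has the claimed limit.

Finally, the cells contribute independently to $Z_{K,\A}(\HH_n)$. Each contributes at most its number of vertices, which is Poisson$(\ell^d)$. Hence
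\[
\operatorname{Var}\big(Z_{K,\A}(\HH_n)/n\big)\le\frac{m^d(\ell^{2d}+\ell^d)}{n^2}=\frac1{m^d}+\frac1n,
\]
which tends to $0$.\qed

\subsection{Proof of Lemma \ref{lem:coupling}}\label{ssec:coupling}

\paragraph{The coupling.}
Take the following random variables, independent of each other and of the given weights: $Y_1,Y_2,\dots$ uniform on $I_n$; $T_1,T_2,\dots$ and $\xi_{ij}=\xi_{ji}$ uniform on $(0,1)$; and $N\sim\text{Poisson}(n)$. We work on one probability space and use the same $T_i$ for all $n$.

Put $W_i:=\inf\{x\colon F(x)\ge T_i\}$, so that the $W_i$ are i.i.d.\ with law $F$. For $i\le n$, let $\rho_i:=\#\{j\le n\colon T_j\le T_i\}$, and rearrange the given weights so that $W^{(n)}_i$ is the $\rho_i$-th smallest of them. The pairs $(W^{(n)}_i,W_i)_{i\le n}$ are then exchangeable. Consider the two tests
\begin{equation}\label{eq:tests}
\xi_{ij}\le\kappa_n(\|Y_i-Y_j\|,W^{(n)}_i,W^{(n)}_j),\qquad\qquad\xi_{ij}\le\kappa(\|Y_i-Y_j\|,W_i,W_j).
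\end{equation}
The pairs in $[n]$ that pass the first test form $\G_n$, up to a relabelling, since the rearrangement is independent of the $Y_i$ and the $\xi_{ij}$. The pairs in $[N]$ that pass the second test and lie in a common cell form $\HH_n$.

\paragraph{Comparison on one pair.}
Fix $i$ and a continuity point $x$ of $F$. We have
\[
\{W^{(n)}_i\le x\}=\{\rho_i/n\le F_n(x)\},\qquad\{W_i\le x\}=\{T_i\le F(x)\}.
\]
Here $\rho_i/n\to T_i$ by the law of large numbers, $F_n(x)\plim F(x)$, and $T_i\ne F(x)$ almost surely. So the probability that exactly one of the two events occurs tends to $0$. Applying this on finer and wider finite grids of continuity points shows that $W^{(n)}_i\plim W_i$.

Now fix $R>0$, let $b_R$ be the volume of a Euclidean ball of radius $R$, and set
\[
\phi_n:=\int_{\|z\|\le R}\big|\kappa_n(\|z\|,W^{(n)}_1,W^{(n)}_2)-\kappa(\|z\|,W_1,W_2)\big|\,dz\le b_R.
\]
Every subsequence has a further subsequence along which $(W^{(n)}_1,W^{(n)}_2)\to(W_1,W_2)$ almost surely. For each outcome with this convergence, Assumption \ref{ass:kernel}(1) and bounded convergence give $\phi_n\to0$ along that subsequence. It follows that $\e[\phi_n]\to0$.

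\paragraph{Counting defects.}
We bound the expected number of vertices $i$ of five kinds.
\begin{enumerate}
\item \emph{$i$ lies on an edge of $\G_n$ longer than $R$.} The expected number is $n\delta_n(R)$.

\item \emph{$i$ lies on an edge of $\HH_n$ longer than $R$.} By \eqref{eq:mecke}, the expected number is at most $n\delta_\infty(R)$, where $\delta_\infty(R)$ is the probability that the root of $\G_\infty$ lies on such an edge.

\item \emph{$i$ belongs to just one of the graphs, or is within distance $R$ of such a vertex.} There are $|N-n|$ vertices in just one graph. Given $N$, each has on average at most $b_R$ common vertices within distance $R$. The expected number is thus at most $(1+b_R)\e|N-n|\le(1+b_R)\sqrt n$.

\item \emph{$i\le n$, and $Y_i$ is within distance $R$ of the boundary of its cell.} The expected number is at most $2dRn/\ell$.

\item \emph{$i\le n$, and the tests \eqref{eq:tests} disagree for some other $j\le n$ with $\|Y_i-Y_j\|\le R$.} The vector $Y_i-Y_j$ is independent of the weights and has density at most $1/n$. Each pair $(i,j)$ therefore has this property with probability at most $\e[\phi_n]/n$, and the expected number is at most $n\e[\phi_n]$.
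\end{enumerate}
A vertex of none of these kinds belongs to both graphs, and all its neighbours lie within distance $R$. Every other vertex within that distance also belongs to both graphs, lies in the same cell, and gives the same result in both tests. So a vertex of none of these kinds is not a defect, and
\[
\limsup_{n\to\infty}\frac1n\e|S(\G_n,\HH_n)|\le\limsup_{n\to\infty}\delta_n(R)+\delta_\infty(R).
\]
The coupling does not depend on $R$. As $R\to\infty$, the first term on the right vanishes by \eqref{eq:tight}, and the second because $D<\infty$.\qed

\subsection{Proof of Lemma \ref{lem:stable}}\label{ssec:stable}

If $v\in V(H)$ and $B^H_v(K)$ contains no defect, then exploring from $v$ shows that $B^G_v(K)=B^H_v(K)$. It suffices to count the remaining vertices $v$ of $V(G)\cup V(H)$.

For a defect $s$, let $C_s$ be the vertex set of $B^H_s(K)$ if $s\in V(H)$, and let $C_s:=\{s\}$ otherwise. Each remaining vertex lies in some $C_s$. The sets with $|C_s|\le M$ cover at most $M|S(G,H)|$ vertices. If instead $v\in C_s$ with $|C_s|>M$, then $s\in V(H)$, and $B^H_v(2K)$ contains $C_s$ by the triangle inequality. Hence $|B^H_v(2K)|>M$.\qed

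\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:main}

Local finiteness is part of Lemma~\ref{lem:cells}.

\paragraph{(a) implies (b).}
Relabelling does not change $Z_{K,\A}(\G_n)$, so we may use the coupling of Lemma~\ref{lem:coupling}. Take expectations in Lemma~\ref{lem:stable} with $G=\G_n$ and $H=\HH_n$. To the last term apply Lemma~\ref{lem:cells}, with radius $2K$ and the set of rooted graphs having more than $M$ vertices. This gives
\[
\limsup_{n\to\infty}\frac1n\e\big|Z_{K,\A}(\G_n)-Z_{K,\A}(\HH_n)\big|\le\pr\big(|B^{\G_\infty}_0(2K)|>M\big).
\]
The right-hand side tends to $0$ as $M\to\infty$, by local finiteness. Now (b) follows from Lemma~\ref{lem:cells}.

\paragraph{(b) implies (c), and (c) implies (d).}
The first implication is bounded convergence. For the second, note that a vertex has degree $k$ exactly when its $1$-neighbourhood is one of the finitely many rooted graphs on $k+1$ vertices.

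\paragraph{(d) implies (a).}
Let $D^R_n$ and $D^R$ count those edges contributing to $D_n$ and $D$ that have length at most $R$. The connection functions $\kappa_n\ind{t\le R}$ and $\kappa\ind{t\le R}$ satisfy Assumption~\ref{ass:kernel}, and their edge lengths are trivially tight. By the implications already proved, $D^R_n$ converges in distribution to $D^R$. For $M\in\mathbb{N}$,
\[
\delta_n(R)=\pr(D_n>D^R_n)\le\pr(D_n>M)+\e[D_n\wedge M]-\e[D^R_n\wedge M].
\]
By (d), the right-hand side converges to $\pr(D>M)+\e[D\wedge M]-\e[D^R\wedge M]$. Letting $R\to\infty$ and then $M\to\infty$ proves \eqref{eq:tight}.\qed

\subsection{Proofs of the tightness criteria}\label{ssec:criteria}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
Since $Y_i-Y_j$ has density at most $1/n$, a union bound gives, for $R>t_0$ and large $n$,
\[
\delta_n(R)\le\int_{\|z\|>R}\overline\kappa_n(\|z\|)\,dz\le\int_{\|z\|>R}\|z\|^{-\alpha}\,dz.
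\]
As $\alpha>d$, edge lengths are tight, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Put $g_R(x,y):=\int_{\|z\|>R}1\wedge(Cxy/\|z\|^d)^\gamma\,dz$. This function increases in $x$ and $y$. By scaling it is at most $C'xy$ for a constant $C'$, and it tends to $0$ as $R\to\infty$.

The expected fraction of vertices within distance $R$ of the boundary of $I_n$ tends to $0$. At any other vertex $i$, an edge $\{i,j\}$ longer than $R$ has $s_{ij}>R$. Given the weights, the expected fraction of vertices that lie on an edge with $s_{ij}>R$ is at most $1$, and also at most
\[
\frac1{n^2}\sum_{i,j}g_R(W^{(n)}_i,W^{(n)}_j)\le g_R(M,M)+2C'\,\overline W_n\cdot\frac1n\sum_iW^{(n)}_i\ind{W^{(n)}_i>M}.
\]
Let $M>0$ be a continuity point of $F$. Assumption~\ref{ass:weights} gives $\frac1n\sum_iW^{(n)}_i\ind{W^{(n)}_i\le M}\plim\e[W\ind{W\le M}]$. Together with $\overline W_n\plim\e[W]$ and bounded convergence, this yields
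\[
\limsup_{n\to\infty}\delta_n(R)\le g_R(M,M)+2C'\,\e[W]\,\e[W\ind{W>M}].
\]
Let $R\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D.~Aldous and J.~M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, pages 1--72. Springer, 2004.

\bibitem{AIS} Y.~Alimohammadi, S.~I\c{s}{\i}k and A.~Saberi. Local limits of small world networks. arXiv:2501.11226, 2025.

\bibitem{BS} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.}, 6, no.~23, 2001.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms}, 31:3--122, 2007.

\bibitem{GIRG} K.~Bringmann, R.~Keusch and J.~Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.}, 760:35--54, 2019.

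\bibitem{CSFP} P.~Deprez and M.~V. W\"uthrich. Scale-free percolation in continuum space. \emph{Commun. Math. Stat.}, 7:269--308, 2019.

\bibitem{GGLM} P.~Gracar, A.~Grauer, L.~L\"uchtrath and P.~M\"orters. The age-dependent random connection model. \emph{Queueing Syst.}, 93, 2019. arXiv:1810.03429.

\bibitem{HHM} R.~van der Hofstad, P.~van der Hoorn and N.~Maitra. Local limits of spatial inhomogeneous random graphs. \emph{Adv. in Appl. Probab.}, 55, 2023. arXiv:2107.08733.

\bibitem{JM} E.~Jacob and P.~M\"orters. Spatial preferential attachment networks: power laws and clustering coefficients. \emph{Ann. Appl. Probab.}, 25:632--662, 2015.

\bibitem{KL} J.~Komj\'athy and B.~Lodewijks. Explosion in weighted hyperbolic random graphs and geometric inhomogeneous random graphs. \emph{Stochastic Process. Appl.}, 130:1309--1367, 2020.

\bibitem{HRG} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat and M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E}, 82:036106, 2010.

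\bibitem{Kurauskas} V.~Kurauskas. On local weak limit and subgraph counts for sparse random graphs. arXiv:1504.08103, 2015.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{PY} M.~D. Penrose and J.~E. Yukich. Weak laws of large numbers in geometric probability. \emph{Ann. Appl. Probab.}, 13:277--303, 2003.

\bibitem{Schramm} O.~Schramm. Hyperfinite graph limits. \emph{Electron. Res. Announc. Math. Sci.}, 15:17--23, 2008.

\end{thebibliography}

\end{document}
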